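\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Facts}[Thm]{Facts}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\poss}{poss}
\newcommand{\cex}{c^{\exists}}
\newcommand{\cfa}{c^{\forall}}

\begin{document}
\title{Creature forcing and large continuum: Forgetting most of the generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kellner and Shelah proved that an $\omega^\omega$-bounding forcing can give
  prescribed values to continuum many of the slalom covering numbers
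  $\cex_{f,g}=\cfa_{f,g}$. We give a short, self-contained proof of their
  theorem. We add a generic matrix by a forcing that treats all rows alike, and
  pass to the submodel that remembers each row only along one branch of a tree.
  Decisive creatures are not needed, and the finite combinatorics reduces to
  the pigeonhole principle.
\end{abstract}
\maketitle

\section*{Introduction}

We are concerned with two families of cardinal invariants. Suppose that
$f,g\in\omega^\omega$, that $0<g(n)<f(n)$ for all $n$, and that
$f(n)/g(n)\to\infty$. Call $Y$ an $(f,g)$-slalom if each $Y(n)$ is a subset of
$f(n)$ with at most $g(n)$ elements. Then $\cfa_{f,g}$ is the least size of a
family of $(f,g)$-slaloms such that each $r\in\prod_n f(n)$ satisfies
$r(n)\in Y(n)$ for all $n$, for some $Y$ in the family. Replacing ``for all
$n$'' by ``for infinitely many $n$'' defines $\cex_{f,g}$. Clearly
$\cex_{f,g}\le\cfa_{f,g}$.

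Goldstern and Shelah~\cite{GS} separated $\aleph_1$ many of the invariants
$\cfa_{f,g}$, and Kellner~\cite{K} separated continuum many. Kellner and Shelah
then included $\cex_{f,g}$, first for $\aleph_1$ many pairs~\cite{KS09} and
later for continuum many~\cite{KS12}. We reprove the last result:

\begin{MainThm}[Kellner and Shelah]
  Assume CH. Let $\mu$ and $\kappa_\epsilon<\mu$ (for $\epsilon\in\mu$) be
  infinite cardinals with $\mu^{\aleph_0}=\mu$ and
  $\kappa_\epsilon^{\aleph_0}=\kappa_\epsilon$. Then some cardinal preserving,
  $\omega^\omega$-bounding forcing $P$ forces that $2^{\aleph_0}=\mu$ and that
  there are pairs $(f_\epsilon,g_\epsilon)_{\epsilon\in\mu}$ with
  $\cex_{f_\epsilon,g_\epsilon}=\cfa_{f_\epsilon,g_\epsilon}=\kappa_\epsilon$.
\end{MainThm}
(The proof below also allows $\kappa_\epsilon=\mu$.)

The forcing of~\cite{KS12} has two sorts of coordinates. Those of the first
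sort choose $f_\epsilon(n)$ and $g_\epsilon(n)$, and those of the second carry
one creature for every possible choice. So each level contains creatures of
many different sizes, which are handled with the decisive creatures
of~\cite{KS09}. Fischer, Goldstern, Kellner and Shelah~\cite{FGKS} replaced
decisiveness by a system of sublevels and subatoms; see also Goldstern and
Klausner~\cite{GK}. In that framework Cardona, Klausner and
Mej\'\i a~\cite{CKM} extended the Main Theorem to four more types of invariants,
which we do not treat. Their forcing again has coordinates for the parameters
and further coordinates that depend on them.

Our main point is that this dependence need not be built into the conditions.
We force with a single sort of coordinate and a single pair $(F,G)$, and
afterwards discard most entries of the generic. The pairs
$(f_\epsilon,g_\epsilon)$ are subsequences of $(F,G)$. The upper bound for
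$\cfa_{f_\epsilon,g_\epsilon}$ then needs no construction of its own: a real
of the submodel cannot depend on a discarded entry. One avoidance lemma gives
both the lower bound and the separation of the parameters.

The remaining tools are known. Bigness and halving come from the creature
forcing of Ros\l anowski and Shelah~\cite{RS}. The plan of
Lemma~\ref{lem:decide} (halve first, then use bigness and K\"onig's Lemma),
rapid reading, separated support and the counting of slaloms are adapted
from~\cite{KS09,KS12}. We compare halving parameters only modulo finite, which
is implicit in~\cite{KS09}. Norms obtained by iterating the product Ramsey
theorem occur in the Sacks-like parts of~\cite{FGKS,GK}, and
Lemma~\ref{lem:big}(2) is a version of the open case of the partition theorem
in~\cite{DLT}. The idea of reading $(f_\epsilon,g_\epsilon)$ along a generic
branch of a tree is from~\cite{K}. We use no result of these papers, only
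textbook facts about forcing and the $\Delta$-system lemma~\cite{J}.

Section~\ref{sec:one} constructs the forcing that adds the matrix.
Section~\ref{sec:two} defines the submodel and computes the invariants there.
``Almost all'' means ``all but finitely many'', and $q\le p$ means that $q$ is
stronger than $p$.

\section{The matrix forcing construction}\label{sec:one}

\subsection{The basic definitions}

Fix natural numbers $2=N_0<N_1<\cdots$ with the following property:
\begin{equation}\label{eq:ramsey}
  \parbox{0.85\textwidth}{If a product of at most $j$ finite sets, each of size
  at least $N_{j+1}$, is colored with at most $2^j$ colors, then the factors
  have subsets of size $N_j$ whose product is monochromatic.}
\end{equation}
Any large enough $N_{j+1}$ will do, by induction on the number of factors. Cut
all factors but the last down to the size needed for the induction hypothesis.
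If the last factor is large enough, $N_j$ of its points induce the same coloring
of the product of the others. Apply the hypothesis to that coloring.

\begin{Def}
  By recursion on $n$, set
  \[
    G(n)=2\prod_{l<n}F(l)^{l+1},\qquad T(n)=G(n)^3,\qquad
    K(n)=2^{(n+1)T(n)},\qquad F(n)=N_{K(n)}.
  \]
  For $k<F(n)$ set $\langle n,k\rangle=1+\sum_{l<n}F(l)+k$. Each positive
  integer has exactly one such representation. Set $\rho(\langle n,k\rangle)=n$
  and $\rho(0)=0$.
\end{Def}

Thus $\omega$ becomes a tree with root $0$, in which the children of $n$ are the
numbers $\langle n,k\rangle$. The parent function $\rho$ is nondecreasing and
unbounded, and $\rho(n)\le n$. We have $G(n)>n$ and $F(n)>(n+1)G(n)$. By
induction $\sum_{l<n}F(l)<G(n)$, so $n<\langle n,k\rangle<G(n+1)$.

Fix a set $I$. We call $(i,n)\in I\times\omega$ the \emph{cell} in row $i$ at
level $n$.

\begin{Def}
  A condition $p\in Q$ consists of a countable set $\dom(p)\subseteq I$,
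  nonempty sets $p(i,n)\subseteq F(n)$ for $i\in\dom(p)$ and $n\in\omega$, and a
  function $d_p:\omega\to[0,\infty)$, the \emph{floor} (or halving parameter).
  We write
  \begin{align*}
    \supp(p,n)&=\{i\in\dom(p): |p(i,n)|>1\},\\
    \nor(p,n)&=\max\{j\le K(n): |p(i,n)|\ge N_j\text{ for all }i\in\supp(p,n)\},\\
    \gap(p,n)&=\nor(p,n)-d_p(n),
  \end{align*}
  and call $p$ \emph{$k$-large at $n$} if $k\cdot|\supp(p,n)|\le\rho(n)$ and
  $\gap(p,n)\ge2^{kT(n)}$. We require:
  \begin{itemize}
    \item The sets $\supp(p,n)$ form a nondecreasing sequence with union
      $\dom(p)$, and $|\supp(p,n)|\le\rho(n)$.
    \item For each $k$, $p$ is $k$-large at almost all $n$.
  \end{itemize}
  We preorder $Q$ by letting $q\le p$ if
  \begin{itemize}
    \item $\dom(q)\supseteq\dom(p)$, and $q(i,n)\subseteq p(i,n)$ for all
      $i\in\dom(p)$ and all $n$,
    \item $\supp(q,n)\supseteq\supp(p,n)$ and $d_q(n)\ge d_p(n)$ for almost all
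      $n$.
  \end{itemize}
\end{Def}

The empty domain with floor $0$ is a weakest condition.

Let $\poss(p,n)$ be the set of functions $\eta$ on
$\{(i,l): l<n,\ i\in\supp(p,l)\}$ with $\eta(i,l)\in p(i,l)$. For such an
$\eta$, we obtain $p\wedge\eta$ from $p$ by replacing each of these sets
$p(i,l)$ by $\{\eta(i,l)\}$. This is a condition stronger than $p$. Let $[p]$ be
the compact space $\prod_{(i,n)\in\dom(p)\times\omega}p(i,n)$. The sets
$[p\wedge\eta]$ form a clopen base for it.

\begin{Facts}\label{facts}
  \begin{enumerate}
    \item $|\poss(p,n)|\le G(n)$.
    \item If $s\le p$ and $\theta\in\poss(s,n)$, then
      $s\wedge\theta\le p\wedge\eta$ for some $\eta\in\poss(p,n)$. So
      $\{p\wedge\eta:\eta\in\poss(p,n)\}$ is predense below $p$.
    \item For countable $J\subseteq I$, the conditions whose domain includes $J$
      are dense.
  \end{enumerate}
\end{Facts}

\begin{proof}
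  (1) holds since $|\supp(p,l)|\le l$, and (2) since $s\wedge\theta$ has only
  singletons below level $n$. For (3), list $J\setminus\dom(p)$ as
  $i_1,i_2,\dots$. Choose $m_1<m_2<\cdots$ such that $p$ is $2$-large from $m_1$
  on and $\rho(m_t)\ge2t^2$. Put $\{0\}$ in the cell $(i_t,n)$ if $n<m_t$, and
  $F(n)$ otherwise. The norms do not change, and the number $w$ of new rows in
  the support at level $n$ satisfies $2w^2\le\rho(n)$. So the result is a
  condition below $p$.
\end{proof}

Hence a generic filter $H$ determines a \emph{generic matrix}
$x:I\times\omega\to\omega$, with $x(i,n)\in p(i,n)$ whenever $p\in H$ and
$i\in\dom(p)$. For $p\in H$ and $\eta\in\poss(p,n)$ we have $p\wedge\eta\in H$
iff $\eta\subseteq x$.

\subsection{Reading names: Bigness and halving}

A \emph{thinning} of $p$ is obtained by shrinking the sets $p(i,n)$ so that
the domain, the supports and the floor stay the same, and each norm drops by at
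most $1$. It is a condition stronger than $p$.

\begin{Lem}\label{lem:big}
  \begin{enumerate}
    \item Suppose that $\nor(p,n)>G(n)$ and that membership in $A\subseteq[p]$
      depends only on the levels $\le n$. Then there is a thinning $q$ of $p$,
      changing only level $n$, such that on $[q]$ membership in $A$ depends only
      on the levels $<n$.
    \item Suppose that $\nor(p,l)>G(l)$ for all $l\ge n$, that
      $\eta\in\poss(p,n)$, and that $U\subseteq[p]$ is open. Then there is a
      thinning $q$ of $p$, changing only levels $\ge n$, such that
      $[q\wedge\eta]$ is contained in $U$ or disjoint from $U$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  (1) Color $z\in\prod_{i\in\supp(p,n)}p(i,n)$ by the set of those
  $\eta\in\poss(p,n)$ for which $\eta$ followed by $z$ gives membership in $A$.
  There are at most $n$ factors and $2^{G(n)}$ colors. Apply~\eqref{eq:ramsey}
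  with $j=\nor(p,n)-1$.

  (2) For $m\ge n$, let $U_m$ be the union of the sets $[p\wedge\nu]\subseteq U$
  with $\nu\in\poss(p,m)$. These sets increase to $U$. Use (1) at the levels
  $m-1,\dots,n$, in this order, to get a thinning $q_m$ of $p$ such that
  $[q_m\wedge\eta]$ is contained in $U_m$ or disjoint from it. If the first case
  occurs for some $m$, we are done. Otherwise, as each level can be thinned in
  only finitely many ways, K\"onig's Lemma gives a thinning $q$ which below any
  given level agrees with infinitely many $q_m$. If $[q\wedge\eta]$ met some
  $U_k$, take $m\ge k$ such that $q_m$ agrees with $q$ below $k$. Then
  $[q_m\wedge\eta]$ would meet $U_k\subseteq U_m$, a contradiction.
\end{proof}

As usual, $D\subseteq Q$ is called open if it is closed under strengthening.

\begin{Lem}\label{lem:decide}
  Let $p\in Q$ and let $D_j\subseteq Q$ be open for $j\in\omega$. There is a
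  $q\le p$ such that for all $n$, all $\eta\in\poss(q,n)$ and all $j<G(n)$,
  \begin{itemize}
    \item either no extension of $q\wedge\eta$ lies in $D_j$,
    \item or some finite subset of $D_j$ is predense below $q\wedge\eta$.
  \end{itemize}
\end{Lem}

We first draw the consequences. Say that $q$ \emph{rapidly reads} a name
$\dot Y$ for a sequence if $q\wedge\eta$ decides $\dot Y(n)$ for all $n$ and all
$\eta\in\poss(q,n+1)$.

\begin{Cor}\label{cor:read}
  \begin{enumerate}
    \item $Q$ is $\omega^\omega$-bounding and preserves $\aleph_1$.
    \item If $\dot Y(n)\subseteq F(n)$ is forced for all $n$, then densely many
      conditions rapidly read $\dot Y$. The same holds for names of elements of
      $\prod_nF(n)$.
  \end{enumerate}
\end{Cor}

\begin{proof}
  (1) Given a name $\dot\tau$ for an $\omega$-sequence of ordinals, let $D_j$
  consist of the conditions deciding $\dot\tau(j)$. These sets are dense, so the
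  second alternative always holds. Hence $q$ leaves only finitely many values
  for each $\dot\tau(j)$.

  (2) Let $D_0=Q$, and let $D_{\langle n,k\rangle}$ consist of the conditions
  forcing $k\in\dot Y(n)$. Recall that $\langle n,k\rangle<G(n+1)$. For
  $\eta\in\poss(q,n+1)$, either alternative makes $q\wedge\eta$ decide whether
  $k\in\dot Y(n)$. A function can be viewed as a sequence of singletons.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decide}]
  Choose $m_0$ such that $p$ is $2$-large from $m_0$ on, and let
  $p_0=p\wedge\theta$ for some $\theta\in\poss(p,m_0)$. The supports below $m_0$
  will remain empty, so it suffices to treat $n\ge m_0$.

  We run twice through the \emph{stages} $n=m_0,m_0+1,\dots$. Stage $n$ has one
  \emph{step} for each pair $(\eta,j)$, where $j<G(n)$ and $\eta$ belongs to the
  set $\poss(\cdot,n)$ of the current condition. No step of stage $n$ or later
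  will change this set. In each run, the stages $n\le l$ together have at most
  $(l+1)G(l)^2\le T(l)$ steps.

  \smallskip
  {\bf (a) One halving step.}
  Number the steps of the first run by $t\in\omega$. Before step $t$ we have a
  number $m_t$ and a condition $p_t$ which is $1$-large from $m_0$ on and
  $(t+2)$-large from $m_t$ on. Suppose that the step treats $(\eta,j)$ in stage
  $n$. For $l\ge n$ put
  \[
    e(l)=d_{p_t}(l)+\tfrac12\gap(p_t,l).
  \]

  \emph{Case 1: There is an $s\le p_t\wedge\eta$ in $D_j$ with
  $\supp(s,l)\supseteq\supp(p_t,l)$ and $\nor(s,l)\ge e(l)$ for all $l\ge n$.}
  Choose $m_{t+1}>\max(m_t,n)$ such that from $m_{t+1}$ on, $s$ is $(t+3)$-large
  and $d_s\ge d_{p_t}$. Let $p_{t+1}$ have domain $\dom(s)$ and copy $s$,
  including its floor, from level $m_{t+1}$ on. For $l<m_{t+1}$ keep the floor
  $d_{p_t}(l)$ and set
  \[
    p_{t+1}(i,l)=
    \begin{cases}
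      p_t(i,l)&\text{if }i\in\supp(p_t,l)\text{ and }l<n,\\
      s(i,l)&\text{if }i\in\supp(p_t,l)\text{ and }l\ge n,\\
      \{\min s(i,l)\}&\text{otherwise.}
    \end{cases}
  \]
  Then $p_{t+1}\wedge\eta\le s$, because the order ignores finitely many
  supports and floor values. So $p_{t+1}\wedge\eta\in D_j$.

  \emph{Case 2: There is no such $s$.}
  Obtain $p_{t+1}$ from $p_t$ by raising the floor to $e(l)$ for all $l\ge n$.
  This halves the gaps, so $p_{t+1}$ is a condition. Choose $m_{t+1}>m_t$ such
  that it is $(t+3)$-large from $m_{t+1}$ on.

  In both cases $p_{t+1}\le p_t$, and neither the support nor the floor
  decreases at any level. At a level $l<m_{t+1}$ the support is unchanged. The
  gap there is unchanged if $l<n$, and keeps at least half its value if
  $l\ge n$.

  \smallskip
  {\bf (b) The limit of the first run.}
  Let $m_t\le l<m_{t+1}$. Then $p_t$ is $(t+2)$-large at $l$. From step $t$ on
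  the support at $l$ is constant, and at most $T(l)$ steps reduce the gap at
  $l$, each by a factor of at most $2$. So all later conditions are
  $(t+1)$-large at $l$. In particular the induction hypothesis in (a) is
  maintained.

  After stage $l$, level $l$ changes only by acquiring singletons in new rows.
  So the eventual values define an object $p^*$ with domain
  $\bigcup_t\dom(p_t)$. By the previous paragraph it is a condition, and it is
  stronger than every $p_t$. We claim:
  \begin{equation}\label{eq:claim}
    \text{Every $s\le p^*$ in $D_j$ is compatible with some $p^*\wedge\eta$
    that lies in $D_j$.}
  \end{equation}
  Choose $n\ge m_0$ so large that $j<G(n)$ and that for all $l\ge n$,
  \[
    \supp(s,l)\supseteq\supp(p^*,l)\quad\text{and}\quad
    \nor(s,l)\ge d_s(l)\ge d_{p^*}(l).
  \]
  Take $\theta\in\poss(s,n)$ and $\eta\in\poss(p^*,n)$ with
  $s\wedge\theta\le p^*\wedge\eta$. Let $t$ be the step of stage $n$ that
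  treated $(\eta,j)$. Had Case 2 occurred, we would have $d_{p^*}(l)\ge e(l)$
  for all $l\ge n$, and then $s\wedge\theta$ would have been a witness for
  Case 1. So Case 1 occurred, and $p^*\wedge\eta\le p_{t+1}\wedge\eta\in D_j$.
  This proves~\eqref{eq:claim}.

  \smallskip
  {\bf (c) The second run: bigness.}
  Let $U_j\subseteq[p^*]$ be the union of all $[p^*\wedge\nu]$ with
  $p^*\wedge\nu\in D_j$. Start from $p^*$. In the step for $(\eta,j)$ of stage
  $n$, thin the current condition by Lemma~\ref{lem:big}(2), applied to $\eta$
  and the trace of $U_j$. The norm at a level $l\ge m_0$ drops by at most $T(l)$
  in total. So it is always at least $2^{T(l)}-T(l)>G(l)$, as that lemma
  requires. Each level eventually stabilizes. The limit $q$ is a condition below
  $p^*$, since $2^{(k+1)T(l)}-T(l)\ge2^{kT(l)}$.

  Let $n\ge m_0$, $\eta\in\poss(q,n)$ and $j<G(n)$, and suppose that
  $q\wedge\eta$ has an extension in $D_j$. By~\eqref{eq:claim}, $[q\wedge\eta]$
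  meets $U_j$, so it is contained in $U_j$. By compactness, finitely many sets
  $[p^*\wedge\nu]$ with $p^*\wedge\nu\in D_j$ cover it. If $m$ is large enough,
  then for each $\theta\in\poss(q,m)$ extending $\eta$, the condition
  $q\wedge\theta$ is below one of these $p^*\wedge\nu$. So they are predense
  below $q\wedge\eta$.
\end{proof}

\begin{Rem}
  Although we do not need it, $Q$ is proper. If the $D_j$ list the dense open
  sets of a countable elementary submodel $M$ containing $Q$ and $p$, then each
  step in (a) can be done in $M$, and the proof of~\eqref{eq:claim} shows that
  $p^*$ is $M$-generic. That halving alone can give properness was shown
  in~\cite{RSS}.
\end{Rem}

\subsection{$\aleph_2$-cc}

\begin{Lem}\label{lem:cc}
  Under CH, $Q$ is $\aleph_2$-cc, and hence preserves all cardinals.
\end{Lem}

\begin{proof}
  Among $\aleph_2$ many conditions, CH and the $\Delta$-system lemma give two,
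  $p$ and $q$, that have the same floor and agree on their common rows. In their
  union, the support at each level is the union of the two supports, and the gap
  is the smaller of the two gaps. So the union is $k$-large wherever $p$ and $q$
  are both $2k$-large. Choose $m$ such that the union is $1$-large from $m$ on,
  and shrink all its sets below level $m$ to singletons. This gives a condition
  below $p$ and $q$. Finally, $\aleph_1$ is preserved by
  Corollary~\ref{cor:read}.
\end{proof}

\section{Continuum many invariants in a submodel}\label{sec:two}

\subsection{Avoiding slaloms}

An entry of the generic matrix cannot be predicted from the other entries at the
same and lower levels:

\begin{Lem}\label{lem:avoid}
  In $V$, fix $\beta\in I$ and, for each $n$, a finite set
  $c_n\subseteq I\times(n+1)$ with $(\beta,n)\notin c_n$ and a function $Y_n$ on
  $\prod_{(i,l)\in c_n}F(l)$ whose values are sets of size at most $G(n)$. Then
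  $Q$ forces that $x(\beta,n)\notin Y_n(x\restriction c_n)$ for almost all $n$.
\end{Lem}

\begin{proof}
  Let $p$ be given. By Facts~\ref{facts}(3) we may assume that $\dom(p)$
  contains $\beta$ and all rows that occur in some $c_n$. Choose $m$ such that
  $\beta\in\supp(p,n)$ and $\nor(p,n)>G(n)$ for all $n\ge m$. For each $n\ge m$,
  apply Lemma~\ref{lem:big}(1) to $p$ and
  \[
    A_n=\{z\in[p]: z(\beta,n)\in Y_n(z\restriction c_n)\}.
  \]
  These applications change different levels, so together they give one thinning
  $q$ of $p$.

  Suppose that $z\in[q]\cap A_n$ for some $n\ge m$. Varying $z(\beta,n)$ within
  $q(\beta,n)$ changes neither membership in $A_n$ nor $z\restriction c_n$. So
  $q(\beta,n)\subseteq Y_n(z\restriction c_n)$. This is impossible, as
  $|q(\beta,n)|\ge N_{G(n)}>G(n)$. Hence $[q]\cap A_n=\emptyset$, and $q$ forces
  $x(\beta,n)\notin Y_n(x\restriction c_n)$ for all $n\ge m$.
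\end{proof}

\subsection{The forcing}

Assume the hypotheses of the Main Theorem. Choose pairwise disjoint sets
$I_\epsilon$ of size $\kappa_\epsilon$ with $\epsilon\in I_\epsilon$, and form
$Q$ with $I=\bigcup_{\epsilon\in\mu}I_\epsilon$. Then
$|Q|\le\mu^{\aleph_0}=\mu$. Let $H$ be $Q$-generic over $V$, with generic matrix
$x$. We also write $H$ for the induced ultrafilter on the Boolean completion of
$Q$.

\begin{Def}
  \begin{itemize}
    \item For $\epsilon\in\mu$, let $a_\epsilon=\{n_0<n_1<\cdots\}$ be the
      branch steered by row $\epsilon$:
      \[
        n_0=0,\qquad n_{t+1}=\langle n_t,x(\epsilon,n_t)\rangle.
      \]
      Set $f_\epsilon(t)=F(n_t)$ and $g_\epsilon(t)=G(n_t)$.
    \item The cells in $\bigcup_{\epsilon\in\mu}I_\epsilon\times a_\epsilon$ are
      called \emph{visible}, and $y$ is the restriction of $x$ to the visible
      cells.
    \item $P$ is the complete subalgebra of the completion of $Q$ generated by
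      the Boolean values of the statements ``$(i,n)$ is visible and
      $x(i,n)=k$''. We set $W=V[H\cap P]$.
  \end{itemize}
\end{Def}

As a complete subforcing, $P$ is $\omega^\omega$-bounding and preserves
cardinals. The model $W$ contains $y$, and so it contains the sequence
$(a_\epsilon,f_\epsilon,g_\epsilon)_{\epsilon\in\mu}$. Also
$f_\epsilon(t)>(t+1)g_\epsilon(t)$, so these pairs are admissible.

The next lemma says that reals of $W$ do not depend on invisible cells.

\begin{Lem}\label{lem:invisible}
  Let $\dot r$ be a $P$-name for an element of $\prod_nF(n)$, with value $r$,
  and let $p\in H$ rapidly read $\dot r$. If $\eta'\in\poss(p,n+1)$ agrees with
  $x$ on the visible cells in its domain, then the value that $p\wedge\eta'$
  forces for $\dot r(n)$ is $r(n)$.
\end{Lem}

\begin{proof}
  Let $\eta\in\poss(p,n+1)$ be the restriction of $x$, so that
  $p\wedge\eta\in H$. Replacing the singletons $\{\eta(i,l)\}$ by
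  $\{\eta'(i,l)\}$ does not affect supports, norms or floors. So it is an
  isomorphism, in $V$, from the cone below $p\wedge\eta$ onto the cone below
  $p\wedge\eta'$. It carries $H$ to a generic filter $H'$ containing
  $p\wedge\eta'$, whose matrix $x'$ is $x$ with $\eta$ overwritten by $\eta'$.

  Thus $x'$ extends $y$. The recursion that defines $a_\epsilon$ looks only at
  visible cells, so $x'$ gives the same branches as $x$, and hence the same $y$.
  Therefore $H$ and $H'$ agree on the generators of $P$. The elements on which
  two generic ultrafilters agree are closed under complements and under suprema
  of sets in $V$. By induction on the generation of $P$ we get
  $H\cap P=H'\cap P$. So $\dot r$ has the value $r$ under $H'$ as well.
\end{proof}

At a late level of $a_\epsilon$, the rows outside $I_\epsilon$ that matter to a
given condition are invisible:

\begin{Lem}\label{lem:separate}
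  Let $p\in Q$ and $\epsilon\in\mu$. For almost all $l\in a_\epsilon$, no cell
  $(i,l)$ with $i\in\supp(p,l)\setminus I_\epsilon$ is visible.
\end{Lem}

\begin{proof}
  Let $E_n$ be the set of $\zeta\in\mu\setminus\{\epsilon\}$ such that $I_\zeta$
  meets $\supp(p,l)$ for some child $l$ of $n$. The support at the last child of
  $n$ includes those at the other children, and has size at most $n$. So
  $|E_n|\le n<G(n)$. Lemma~\ref{lem:avoid}, with $\beta=\epsilon$ and
  $c_n=E_n\times\{n\}$, gives
  \[
    x(\epsilon,n)\notin\{x(\zeta,n):\zeta\in E_n\}\quad\text{for almost all }n.
  \]
  If $l=\langle n,k\rangle$ lies in $a_\epsilon\cap a_\zeta$, then
  $x(\epsilon,n)=k=x(\zeta,n)$. So almost all $l\in a_\epsilon$ lie in no
  $a_\zeta$ with $\zeta\in E_{\rho(l)}$, which is the assertion.
\end{proof}

\subsection{Proof of the main theorem}

Every nonzero element of $P$ belongs to some generic $H$. So it suffices to show
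that $W$ satisfies $2^{\aleph_0}=\mu$ and
$\cfa_{f_\epsilon,g_\epsilon}\le\kappa_\epsilon\le\cex_{f_\epsilon,g_\epsilon}$
for all $\epsilon\in\mu$. These are the next three lemmas. We index the elements
of $\prod_tf_\epsilon(t)$ and the $(f_\epsilon,g_\epsilon)$-slaloms by
$a_\epsilon$ instead of $\omega$.

\begin{Lem}
  In $W$, $2^{\aleph_0}=\mu$.
\end{Lem}

\begin{proof}
  By Lemma~\ref{lem:avoid}, distinct rows of $x$ differ at almost all levels. If
  $a_\epsilon=a_\zeta$, then the rows $\epsilon$ and $\zeta$ agree on this
  infinite set, so $\epsilon=\zeta$. This gives $\mu$ many reals in $W$.

  Conversely, by Corollary~\ref{cor:read}, every element of $2^\omega$ in $V[H]$
  is computed from $x$ by a condition $p$ and a ground model sequence of
  functions $\poss(p,n+1)\to2$. There are at most $\mu$ such pairs, and $W$ has
  the same cardinals as $V[H]$.
\end{proof}

\begin{Lem}
  In $W$, $\cfa_{f_\epsilon,g_\epsilon}\le\kappa_\epsilon$.
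\end{Lem}

\begin{proof}
  A \emph{code} is a sequence $(v_n,S_n)_{n\in\omega}\in V$ in which
  $v_n\subseteq I_\epsilon$ is finite and
  $S_n:F(n)^{v_n}\to[F(n)]^{\le G(n)}$. In $V$ there are at most
  $\kappa_\epsilon^{\aleph_0}=\kappa_\epsilon$ codes. Each code defines an
  $(f_\epsilon,g_\epsilon)$-slalom
  \[
    Y(n)=S_n\bigl((x(i,n))_{i\in v_n}\bigr)\qquad(n\in a_\epsilon).
  \]
  Only visible cells are used here, so the family of these slaloms belongs to
  $W$. We show that it covers.

  Let $r\in W$ be in $\prod_{n\in a_\epsilon}F(n)$, and extend it by zeros to
  $\omega$. Take a $P$-name $\dot r$ for $r$ that is forced to lie in
  $\prod_nF(n)$, and a $p\in H$ that rapidly reads $\dot r$. Put
  $v_n=\supp(p,n)\cap I_\epsilon$. For $z\in F(n)^{v_n}$, let $S_n(z)$ be the
  set of values forced for $\dot r(n)$ by the conditions $p\wedge\eta$, where
  $\eta\in\poss(p,n+1)$ satisfies
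  \[
    \eta(i,n)=z(i)\ \text{ for }i\in v_n,\qquad
    \eta(i,n)=\min p(i,n)\ \text{ for }i\in\supp(p,n)\setminus I_\epsilon.
  \]
  Such an $\eta$ is determined by its part below level $n$, so
  $|S_n(z)|\le|\poss(p,n)|\le G(n)$. We have thus defined a code. Let $Y$ be its
  slalom.

  For $n\in a_\epsilon$, take the element of $\poss(p,n+1)$ given by $x$, and
  change its value at $(i,n)$ to $\min p(i,n)$ for each
  $i\in\supp(p,n)\setminus I_\epsilon$. By Lemma~\ref{lem:separate}, for almost
  all $n\in a_\epsilon$ only invisible cells have been changed, and then
  $r(n)\in Y(n)$ by Lemma~\ref{lem:invisible}. At the finitely many remaining
  $n\in a_\epsilon$, replace $S_n$ by the constant function with value
  $\{r(n)\}$. The result is still a code, and its slalom contains $r(n)$ for
  every $n\in a_\epsilon$.
\end{proof}

\begin{Lem}
  In $W$, $\cex_{f_\epsilon,g_\epsilon}\ge\kappa_\epsilon$.
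\end{Lem}

\begin{proof}
  Let $\mathcal Y\in W$ be a family of fewer than $\kappa_\epsilon$ many
  $(f_\epsilon,g_\epsilon)$-slaloms, and work in $V[H]$. Extend each
  $Y\in\mathcal Y$ by empty sets to an $(F,G)$-slalom. Take a name for it that
  is forced to be an $(F,G)$-slalom, and a $p_Y\in H$ that rapidly reads this
  name. The reading is a ground model sequence of functions, the $n$-th of which
  computes $Y(n)$ from finitely many entries of $x$ in $\dom(p_Y)\times(n+1)$.
  (Give it the value $\emptyset$ outside $\poss(p_Y,n+1)$.) By
  Lemma~\ref{lem:avoid}, every $\beta\in I\setminus\dom(p_Y)$ satisfies
  $x(\beta,n)\notin Y(n)$ for almost all $n$.

  The sets $\dom(p_Y)$ are countable, and
  $|\mathcal Y|\cdot\aleph_0<\kappa_\epsilon$ because $\kappa_\epsilon$ is
  uncountable. So some $\beta\in I_\epsilon$ belongs to none of them. The
  sequence $(x(\beta,n))_{n\in a_\epsilon}$ is part of $y$, so it lies in $W$,
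  and no member of $\mathcal Y$ catches it infinitely often.
\end{proof}

\end{document}
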